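\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\def\calM{\mathcal{M}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\newcommand{\mii}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\LARGE A short proof of the energy scaling laws for the two-well problem with $\SO(2)$ invariance\\[5mm]}
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.8\textwidth}\small
Chan and Conti determined how the minimal energy of a geometrically nonlinear two-well model for shape-memory alloys depends on the surface energy $\eps$, the transformation strain and the two sides of a rectangular sample. The leading power is $\eps^{2/3}$ for wells with two rank-one connections and $\eps^{4/5}$ for wells with one. We give a short proof of both laws, with the full dependence on all parameters. The lower bounds follow from one interpolation inequality, applied on the whole sample, and from averages of pointwise inequalities. In the degenerate case the decisive estimate comes from the fact that the determinant is a null Lagrangian. The upper bounds are all read off from one scalar potential.
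\end{minipage}
\end{center}

\section{Introduction}

In the theory of Ball and James \cite{BJ87,BJ92}, the microstructure of a shape-memory alloy arises from minimizing an elastic energy that vanishes on several copies of the rotation group. A small surface energy selects the length scale of the microstructure. Kohn and M\"uller \cite{KM92,KM94} showed in a scalar model that the competition between the two energies produces twins which branch near the boundary. Chan and Conti \cite{CC15} obtained the corresponding scaling laws for two wells in two-dimensional nonlinear elasticity. The purpose of this paper is to give a simpler proof of their two theorems.

Throughout, we let
\begin{equation}\label{eqpar}
\Omega=(0,L)\times(0,H),\qquad L,H,\eps>0,\qquad \alpha\in(0,1)\,.
\end{equation}
The wells are $K_j=\SO(2)A_j\cup\SO(2)B_j$ for $j\in\{1,2\}$. In case $K_1$ they have two rank-one connections and are given by
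\begin{equation*}
A_1=\mii{1}{-\alpha}{0}{1},\qquad B_1=\mii{1}{\alpha}{0}{1}.
\end{equation*}
In case $K_2$ they have a single, degenerate, rank-one connection and are given by
\begin{equation*}
A_2=\mii{1}{0}{0}{1-\alpha},\qquad B_2=\mii{1}{0}{0}{1+\alpha}.
\end{equation*}
We minimize
\begin{equation*}
E_j^\eps[u,\Omega]=\int_\Omega\dist^2(Du,K_j)\,dx+\eps|D^2u|(\Omega)
\end{equation*}
over the set
\begin{equation*}
\calM=\{u\in W^{1,2}(\Omega;\R^2):\ Du\in BV(\Omega;\R^{2\times2}),\ u(x)=x\text{ on }\partial\Omega\}\,.
\end{equation*}
Matrices and tensors carry the Euclidean norm, and $|D^2u|(\Omega)$ is the total variation of $Du$. The minimum is attained, because both terms are lower semicontinuous in $W^{1,1}$ and sets of bounded energy are precompact there. The letter $c$ stands for positive constants, not always the same, which are independent of $\alpha$, $\eps$, $L$ and $H$.

\begin{theorem}[Chan and Conti]\label{thmK1}
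There is a universal constant $c>0$ such that, for all parameters as in \eqref{eqpar}, $f/c\le\min_{\calM}E_1^\eps[\,\cdot\,,\Omega]\le cf$, where
\begin{align*}
f=\min\bigl\{&\alpha^{4/3}\eps^{2/3}L^{1/3}H+\alpha\eps L,\\
&\alpha^{4/3}\eps^{2/3}LH^{1/3}+\alpha^4LH+\alpha\eps H,\ \alpha^2LH\bigr\}\,.
\end{align*}
\end{theorem}
\begin{proof}
Lemma \ref{lemUB1} gives the upper bound and Lemma \ref{lemLB1} the lower one.
\end{proof}

The three entries of $f$ correspond to horizontal twins, vertical twins and the undeformed state. In case $K_2$ there are no vertical twins, and horizontal ones branch at a lower cost.

\begin{theorem}[Chan and Conti]\label{thmK2}
There is a universal constant $c>0$ such that, for all parameters as in \eqref{eqpar}, $g/c\le\min_{\calM}E_2^\eps[\,\cdot\,,\Omega]\le cg$, where
\begin{equation*}
g=\min\bigl\{\alpha^{6/5}\eps^{4/5}L^{1/5}H+\alpha\eps L,\ \alpha^2LH\bigr\}\,.
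\end{equation*}
\end{theorem}
\begin{proof}
Lemma \ref{lemUB2} gives the upper bound and Lemma \ref{lemLB2} the lower one.
\end{proof}

Theorem \ref{thmK2} is stated in \cite{CC15} for $\alpha<1/2$; our proof is uniform in $\alpha\in(0,1)$. To treat the two cases together we set
\begin{equation}\label{eqb}
b_j(L,H)=\alpha^2LH\Bigl(\frac{\eps}{\alpha L}\Bigr)^{\frac{2j}{2j+1}}+\alpha\eps L\,,
\end{equation}
so that
\begin{equation*}
f=\min\{b_1(L,H),\,b_1(H,L)+\alpha^4LH,\,\alpha^2LH\},\qquad
g=\min\{b_2(L,H),\,\alpha^2LH\}\,.
\end{equation*}

The main simplification is in the lower bounds. The proof in \cite{CC15} selects two stripes and a square of typical energy and approximates $u$ on the square by an affine map. It treats thin domains separately by a trace estimate. In case $K_2$ it also regularizes $u$, selects a segment, distinguishes two cases and integrates by parts twice against a test function. None of these steps is needed here. We work with averages over all of $\Omega$, and one interpolation lemma yields both terms of $b_j$. In case $K_2$ the only further input is the inequality
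\begin{equation*}
|Fe_1-e_1|^2\le 8\det(F-\Id)+8\alpha\dist(F,K_2)+38\dist^2(F,K_2)\,,
\end{equation*}
in which the determinant integrates to zero when $F=Du$.

For the upper bounds we keep the branching geometry of \cite{KM92,KM94,CC15}, as well as the idea of cancelling the shear by a horizontal displacement, which \cite{CC15} adapts from thin-film constructions \cite{BCDM}. The gain here is one of organization: a single potential replaces the four cell constructions of \cite{CC15}, and each deformation is a one-line formula in its gradient.

We close the introduction with the related literature and the origin of the other ingredients. An earlier version of the results, without the sharp dependence on $\alpha$, is in \cite{CC14}. In the geometrically linear theory the lower bounds were reproved and generalized by Fourier methods \cite{RRT,RRTT}, and incompatible wells were studied in \cite{PF}. Conti and Misiats \cite{CM} obtain both exponents on Lipschitz domains in any dimension, with a short real-space proof of the lower bounds. We rely on their abstract for this description, and individual steps below may have linear counterparts in their work. These linear results do not contain the theorems above, where finite rotations have to be controlled and produce the term $\alpha^4LH$. Real-space localization is developed further in \cite{HMR}, for three wells without rotations.

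The use of interpolation inequalities for lower bounds goes back to \cite{KM94}; see also \cite{Kohn}. The inequality we need is a form of the Landau--Kolmogorov inequality in $L^1$ \cite{Stein}. Relations between minors are a classical tool for the two-well problem \cite{BJ92,Sverak}, and our use of the determinant resembles the usual proof of Korn's inequality with zero boundary values. In case $K_1$ we borrow from \cite{CC15} the estimate of the diagonal entries of $Du$ through the lengths of its columns, the distinction between the two off-diagonal entries, and the exchange of coordinates in the upper bound. Everything is proved below, apart from basic facts on Sobolev and $BV$ functions \cite{AFP}.

Section \ref{secUB} contains the constructions and Section \ref{secLB} the lower bounds.

\section{Upper bounds}\label{secUB}

In this section points are written $(x,y)$, and the subscripts $x,y,s,t$ denote partial derivatives. Two observations serve both cases. First, $\dist(\Id,\{A_j,B_j\})=\alpha$, so the identity has energy at most $\alpha^2LH$. If $\eps>\alpha L$, this is also at most $b_j(L,H)$. Second, let $J$ be the counterclockwise rotation by $\pi/2$. For $a\in\R$ the matrix $\Id+aJ$ is $\sqrt{1+a^2}$ times a rotation, hence
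\begin{equation}\label{eqrot}
\dist\bigl((\Id+aJ)G,K_j\bigr)\le\tfrac12a^2|G|\le2a^2\qquad\text{for all }G\in K_j\,.
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{thmK2}}

We begin with the potential, which will be used for both theorems. The sign of $\Phi_{yy}$ indicates the phase, and $\rho$ measures the local aspect ratio of the twins.

\begin{lemma}[Potential]\label{lempot}
Let $j\in\{1,2\}$ and $\eps\le\alpha L$. There are a step function $\rho:\Omega\to(0,2]$ and a function $\Phi\in W^{2,\infty}(\Omega)$, with $D^2\Phi\in BV(\Omega;\R^{2\times2})$ and $D\Phi=0$ on $\partial\Omega$, such that
\begin{gather}
|\Phi_{yy}|\le c,\quad|\Phi_{xy}|\le c\rho,\quad|\Phi_{xx}|\le c\rho^2\quad\text{a.e.\ in }\Omega\,,\label{eqP1}\\
|\Phi_{yy}|=1,\quad(1+\Phi_{yy})\Phi_{xy}=0\quad\text{a.e.\ in }\{\rho<1\}\,,\label{eqP2}\\
\alpha^2\int_\Omega\rho^{2j}\,dx\,dy+\alpha\eps|D^3\Phi|(\Omega)\le c\,b_j(L,H)\,.\label{eqP3}
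\end{gather}
\end{lemma}
\begin{proof}
{\bf The profile.} For $t\in[\frac18,\frac14]$ let $P(t,\cdot)$ be the even, $1$-periodic function with
\begin{equation*}
P(t,y)=\tfrac12y^2-(y-t)_+^2+(y-t-\tfrac14)_+^2\qquad\text{for }0\le y\le\tfrac12\,,
\end{equation*}
where $a_+=\max\{a,0\}$. Since $P_y$ vanishes at $y=0$ and $y=\frac12$, the gradient of $P$ is Lipschitz. If $t<\dist(y,\Z)<t+\frac14$, then $P_{yy}=-1$. At almost all other points $P_{yy}=1$ and $P_{ty}=0$. Moreover,
\begin{equation}\label{eqdouble}
P(\tfrac18,y)=\tfrac14P(\tfrac14,2y)\,,
\end{equation}
because the two sides have the same second derivative and both equal $y^2/2$ near $y=0$. With $\gamma(s)=3s^2-2s^3$ we define, on $[0,1]\times\R$,
\begin{equation*}
\varphi(s,y)=P\Bigl(\frac{1+\gamma(s)}8,y\Bigr),\qquad
\varphi^*(s,y)=\gamma(s)P(\tfrac14,y)\,.
\end{equation*}
Both functions have Lipschitz gradients. On $(0,1)^2$ they are piecewise polynomial, with pieces separated by finitely many smooth graphs, so their second derivatives are in $L^\infty\cap BV$. Their $s$-derivatives vanish for $s\in\{0,1\}$, and their gradients vanish for $y\in\Z$.

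{\bf The global pattern.} Let $0<h\le L$ be such that $H/h$ is an integer, and set
\begin{equation*}
x_i=\Bigl(\frac25\Bigr)^i\frac L2,\qquad h_i=\frac h{2^i},\qquad
\rho_i=\frac{h_i}{x_i}=\Bigl(\frac54\Bigr)^i\frac{2h}L\,.
\end{equation*}
Let $m\ge0$ be the first index with $\rho_m\ge1$. Then $\rho_i\le2$ for $i\le m$. We divide $(0,L/2)$ into the intervals $I_i=(x_{i+1},x_i)$, $0\le i<m$, and $I_m=(0,x_m)$. Their lengths $\ell_i$ lie between $\frac35x_i$ and $x_i$. On the stripe $I_i\times(0,H)$ we put
\begin{equation*}
\rho=\rho_i,\qquad\Phi(x,y)=h_i^2\,\varphi\Bigl(1-\frac{x_i-x}{\ell_i},\frac y{h_i}\Bigr),
\end{equation*}
with $\varphi^*$ in place of $\varphi$ for $i=m$. We extend $\rho$ and $\Phi$ to $\Omega$ by even reflection in $x=L/2$. By \eqref{eqdouble} the values of $\Phi$ match across the vertical sides of the stripes, and $\Phi_x=0$ on these sides. Thus $D\Phi$ is Lipschitz on $\Omega$. It vanishes on $\partial\Omega$, since $\varphi^*(0,\cdot)=0$ and $H/h_i$ is an integer.

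{\bf Estimates.} In the $i$-th stripe each $y$-derivative produces a factor $1/h_i$, and each $x$-derivative a factor $1/\ell_i\le c\rho_i/h_i\le c/h_i$. This gives \eqref{eqP1}. Property \eqref{eqP2} is inherited from $P$, since $\rho_i<1$ only for $i<m$.

The stripe consists of $H/h_i$ cells of size $\ell_i\times h_i$. By scaling, the interior of a cell contributes at most $ch_i^{-1}\ell_ih_i=c\ell_i$ to $|D^3\Phi|$. As $D^2\Phi$ is bounded, its jumps across the boundary of the cell contribute at most $c(\ell_i+h_i)\le c\ell_i$. Therefore
\begin{gather*}
|D^3\Phi|(\Omega)\le cH\sum_{i=0}^m\frac{x_i}{h_i}\le c\,\frac{LH}h\,,\\
\int_\Omega\rho^{2j}\,dx\,dy\le2H\sum_{i=0}^mx_i\rho_i^{2j}\le cLH\Bigl(\frac hL\Bigr)^{2j},
\end{gather*}
the two geometric series having ratios $\frac45$ and $\frac25(\frac54)^{2j}\le\frac{125}{128}$.

Finally, let $h_*=L(\eps/(\alpha L))^{1/(2j+1)}\le L$ and $h=H/\lceil H/h_*\rceil$. Then $h\le h_*$ and $1/h\le1/h_*+1/H$, and the last two estimates give \eqref{eqP3}.
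\end{proof}

\begin{lemma}\label{lemUB2}
Under the assumptions \eqref{eqpar} there is $u\in\calM$ with $E_2^\eps[u,\Omega]\le cg$.
\end{lemma}
\begin{proof}
By our observation on the identity, it suffices to achieve the energy $cb_2(L,H)$ when $\eps\le\alpha L$. We take $\Phi$ from Lemma \ref{lempot} with $j=2$ and set
\begin{equation*}
u(x,y)=\bigl(x-\alpha(1-\alpha)\Phi_x,\ y+\alpha\Phi_y\bigr)\,.
\end{equation*}
Then $u\in\calM$ and $|D^2u|(\Omega)\le c\alpha|D^3\Phi|(\Omega)$. Where $\rho<1$, property \eqref{eqP2} shows that $G=\diag(1,1+\alpha\Phi_{yy})\in K_2$ and that $(1-\alpha)\Phi_{xy}=(1+\alpha\Phi_{yy})\Phi_{xy}$. Hence
\begin{equation*}
Du=(\Id+\alpha\Phi_{xy}J)\,G-\alpha(1-\alpha)\Phi_{xx}\,e_1\otimes e_1\,,
\end{equation*}
and \eqref{eqrot} and \eqref{eqP1} give $\dist(Du,K_2)\le c\alpha\rho^2$. The same bound holds where $\rho\ge1$, since $|Du-\Id|\le c\alpha$. The claim now follows from \eqref{eqP3}.
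\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thmK1}}

\begin{lemma}\label{lemUB1}
Under the assumptions \eqref{eqpar} there is $u\in\calM$ with $E_1^\eps[u,\Omega]\le cf$.
\end{lemma}
\begin{proof}
The identity gives the bound $\alpha^2LH$. Next we find $u\in\calM$ with
\begin{equation}\label{eqscalar}
\int_\Omega\dist^2(Du,\{A_1,B_1\})\,dx\,dy+\eps|D^2u|(\Omega)\le c\,b_1(L,H)\,.
\end{equation}
If $\eps>\alpha L$, the identity will do. Otherwise we take $\Phi$ from Lemma \ref{lempot} with $j=1$ and set
\begin{equation*}
u(x,y)=(x+\alpha\Phi_y,\ y)\,.
\end{equation*}
By \eqref{eqP1} and \eqref{eqP2} we have $\dist(Du,\{A_1,B_1\})\le c\alpha\rho$, so \eqref{eqP3} implies \eqref{eqscalar}.

For the remaining entry of $f$, let $\tilde u$ be the same construction on $(0,H)\times(0,L)$, and let $v=T\circ\tilde u\circ T\in\calM$, where $T(x,y)=(y,x)$. Then $v$ satisfies \eqref{eqscalar} with $\{A_1^T,B_1^T\}$ on the left and $b_1(H,L)$ on the right. For $a=\pm\alpha$ we have
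\begin{equation*}
\mii10a1=(\Id+aJ)\mii1a01-a^2e_2\otimes e_2\,.
\end{equation*}
By \eqref{eqrot}, both $A_1^T$ and $B_1^T$ are therefore within distance $3\alpha^2$ of $K_1$. Hence $E_1^\eps[v,\Omega]\le c\,b_1(H,L)+c\alpha^4LH$.
\end{proof}

\section{Lower bounds}\label{secLB}

\subsection{General strategy}

We now write $x=(x_1,x_2)$ and denote the average over $\Omega$ by $\av{\,\cdot\,}$. Given $j\in\{1,2\}$ and $u\in\calM$, we set
\begin{equation*}
w(x)=u(x)-x,\qquad d=\dist(Du,K_j),\qquad\delta=\Bigl(\frac{E_j^\eps[u,\Omega]}{LH}\Bigr)^{1/2}.
\end{equation*}
Then $w\in W^{1,2}_0(\Omega;\R^2)$, so that $\av{Dw}=0$, and
\begin{equation}\label{eqdelta}
\av d\le\av{d^2}^{1/2}\le\delta,\qquad\frac{|D^2w|(\Omega)}{LH}\le\frac{\delta^2}\eps\,.
\end{equation}
If $\delta$ is small compared with $\alpha$, the wells force one derivative of $w$ to be of order $\alpha$ and another to be much smaller. The next lemma shows that this requires a large second gradient.

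\begin{lemma}[Interpolation]\label{lemint}
Let $v\in W^{1,1}_0(\Omega;\R^n)$ with $Dv\in BV$. Then, with all norms taken in $L^1(\Omega)$,
\begin{equation*}
\|\partial_2v\|\le H\,|D^2v|(\Omega)\qquad\text{and}\qquad
\|\partial_2v\|^2\le4L\,\|\partial_1v\|\,|D^2v|(\Omega)\,.
\end{equation*}
\end{lemma}
\begin{proof}
We extend $v$ to $(0,L)\times\R$ so that it is odd and $2H$-periodic in $x_2$. By the boundary condition, $v$ does not jump across the lines $x_2\in H\Z$. Neither does $q=\partial_2v$, since it is even about each of them. Thus $|Dq|$ has mass at most $2|D^2v|(\Omega)$ per period. On $\omega=(0,L)\times(0,2H)$ the translation estimate for $BV$ functions gives
\begin{equation*}
\|q(\cdot+te_2)-q\|_{L^1(\omega)}\le2t\,|D^2v|(\Omega)\qquad\text{for all }t>0\,.
\end{equation*}
For any $\lambda>0$ we have, almost everywhere,
\begin{equation*}
\lambda q=v(\cdot+\lambda e_2)-v-\int_0^\lambda\bigl(q(\cdot+te_2)-q\bigr)\,dt\,.
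\end{equation*}
Taking norms in $L^1(\omega)$, we obtain
\begin{equation*}
2\lambda\|\partial_2v\|\le\|v(\cdot+\lambda e_2)-v\|_{L^1(\omega)}+\lambda^2|D^2v|(\Omega)\,.
\end{equation*}
For $\lambda=2H$ the first term on the right vanishes, which proves the first inequality. For every $\lambda$ that term is at most $4\|v\|\le4L\|\partial_1v\|$. Dividing by $2\lambda$ and optimizing over $\lambda>0$ proves the second.
\end{proof}

All bounds involving $\eps$ will be drawn from the following consequence.

\begin{lemma}\label{lemcrit}
Let $v$ be $w$ or one of its components, and assume that for some $M\ge1$
\begin{equation*}
\av{|\partial_2v|}\ge\frac\alpha6\qquad\text{and}\qquad
\av{|\partial_1v|}\le M\alpha\Bigl(\frac\delta\alpha\Bigr)^{1/j}.
\end{equation*}
Then $E_j^\eps[u,\Omega]\ge(c/M)\,b_j(L,H)$. If the assumption holds with $\partial_1$ and $\partial_2$ exchanged, then $E_j^\eps[u,\Omega]\ge(c/M)\,b_j(H,L)$.
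\end{lemma}
\begin{proof}
Lemma \ref{lemint} and \eqref{eqdelta} give
\begin{equation*}
\frac\alpha6\le\frac{H\delta^2}\eps\qquad\text{and}\qquad
\frac{\alpha^2}{36}\le4LM\alpha\Bigl(\frac\delta\alpha\Bigr)^{1/j}\frac{\delta^2}\eps\,.
\end{equation*}
The first inequality says that $LH\delta^2\ge\alpha\eps L/6$. The second says that $(\delta/\alpha)^{2+1/j}\ge\eps/(144M\alpha L)$. Since the energy equals $LH\delta^2$, these give the two terms in \eqref{eqb}. The last assertion follows in the same way from Lemma \ref{lemint} with the coordinates exchanged.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thmK1}}

\begin{lemma}\label{lemLB1}
Under the assumptions \eqref{eqpar}, every $u\in\calM$ satisfies $E_1^\eps[u,\Omega]\ge cf$.
\end{lemma}
\begin{proof}
We may assume $\delta\le\alpha/6$, since otherwise the energy is at least $\alpha^2LH/36$. Every $G\in K_1$ satisfies
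\begin{equation*}
|Ge_1|=1,\qquad|Ge_2|\le1+\tfrac12\alpha^2,\qquad
\alpha=|Ge_1\cdot Ge_2|\le|G_{12}|+2|G_{21}|\,.
\end{equation*}
Comparing $Du(x)$ with a nearest point of $K_1$, we find that almost everywhere
\begin{gather}
|\partial_1u|\le1+d,\qquad|\partial_2u|\le1+\tfrac12\alpha^2+d\,,\label{eqlength}\\
\alpha\le|\partial_2w_1|+2|\partial_1w_2|+3d\,.\label{eqshear}
\end{gather}
A function with average zero has $\av{|\psi|}=2\av{\psi_+}$. Since $\partial_iw_i\le|\partial_iu|-1$, it follows from \eqref{eqlength} that
\begin{equation}\label{eqdiag}
\av{|\partial_1w_1|}\le2\delta,\qquad\av{|\partial_2w_2|}\le2\delta+\alpha^2\,.
\end{equation}
Averaging \eqref{eqshear} gives $\av{|\partial_2w_1|}+2\av{|\partial_1w_2|}\ge\alpha/2$, so one of the following two cases occurs.

{\bf Case 1: $\av{|\partial_2w_1|}\ge\alpha/6$.} By \eqref{eqdiag}, Lemma \ref{lemcrit} applies to $v=w_1$ with $M=2$. Hence $E_1^\eps[u,\Omega]\ge c\,b_1(L,H)$.

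{\bf Case 2: $\av{|\partial_1w_2|}\ge\alpha/6$.} From $\av{\partial_1w}=0$ and \eqref{eqlength} we get
\begin{equation}\label{eqsquare}
\frac{\alpha^2}{36}\le\av{|\partial_1w|^2}=\av{|\partial_1u|^2}-1\le2\delta+\delta^2\le3\delta\,.
\end{equation}
This shows that $E_1^\eps[u,\Omega]\ge c\alpha^4LH$. Together with \eqref{eqdiag} it also gives $\av{|\partial_2w_2|}\le110\,\delta$. Lemma \ref{lemcrit}, applied to $v=w_2$ with the coordinates exchanged, yields $E_1^\eps[u,\Omega]\ge c\,b_1(H,L)$. Adding the two bounds gives the second entry of $f$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thmK2}}

The bound $\av{|\partial_1w|^2}\le3\delta$ from \eqref{eqsquare} also holds in case $K_2$ when $\delta\le1$. It leads to the correct power of $\eps$ but not of $\alpha$, as observed in \cite{CC15}. The determinant supplies the missing factor $\alpha$.

\begin{lemma}\label{lemdet}
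Let $\alpha\in(0,1)$, $F\in\R^{2\times2}$ and $r=\dist(F,K_2)$. Then
\begin{equation*}
|Fe_1-e_1|^2\le8\det(F-\Id)+8\alpha r+38r^2\,.
\end{equation*}
\end{lemma}
\begin{proof}
Choose $G=Q\diag(1,1+a)\in K_2$ with $|F-G|=r$, where $a=\pm\alpha$ and $Q$ is the rotation by an angle $\theta$. Let $p=|Ge_1-e_1|$, so that $p^2=2(1-\cos\theta)$. Then
\begin{equation*}
\det(G-\Id)=\det G-\tr G+1=(2+a)(1-\cos\theta)\ge\tfrac12p^2\,,
\end{equation*}
and $|G-\Id|\le|Q-\Id|+\alpha\le2p+\alpha$. Any two matrices in $\R^{2\times2}$ satisfy $\det(X+Y)\ge\det X-|X||Y|-\frac12|Y|^2$. With $X=G-\Id$ and $Y=F-G$ this gives
\begin{equation*}
\det(F-\Id)\ge\tfrac12p^2-(2p+\alpha)r-\tfrac12r^2\ge\tfrac14p^2-\alpha r-\tfrac92r^2\,.
\end{equation*}
Since $|Fe_1-e_1|^2\le2p^2+2r^2$, the assertion follows.
\end{proof}

\begin{lemma}\label{lemLB2}
Under the assumptions \eqref{eqpar}, every $u\in\calM$ satisfies $E_2^\eps[u,\Omega]\ge cg$.
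\end{lemma}
\begin{proof}
We may assume $\delta\le\alpha/2$, since otherwise the energy is at least $\alpha^2LH/4$. For $G\in K_2$ we have $|Ge_2|=1\pm\alpha$, hence $|Ge_2-e_2|\ge\alpha$. Therefore $|\partial_2w|\ge\alpha-d$ almost everywhere, and
\begin{equation*}
\av{|\partial_2w|}\ge\alpha/2\,.
\end{equation*}
Next, $\av{\det Dw}=0$. For $w\in C_c^\infty(\Omega;\R^2)$ this follows by integrating the identity $\det Dw=\partial_1(w_1\partial_2w_2)-\partial_2(w_1\partial_1w_2)$, and it extends to $W^{1,2}_0$ by density. Averaging Lemma \ref{lemdet} with $F=Du$, we obtain
\begin{equation*}
\av{|\partial_1w|}^2\le\av{|\partial_1w|^2}\le8\alpha\delta+38\delta^2\le27\alpha\delta\,.
\end{equation*}
Thus Lemma \ref{lemcrit} applies to $v=w$ with $j=2$ and $M=6$, and it gives $E_2^\eps[u,\Omega]\ge c\,b_2(L,H)$.
\end{proof}

\end{document}
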